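\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\mba}{{\overline{M}}}
\newcommand{\tra}{\mathbf{tr}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\cfr}{\mathfrak{c}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}

\title{Traces and density on bounded subanalytic manifolds for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M\subset\R^n$ be a bounded subanalytic manifold. For every $p\in(1,\infty)$ we describe, by means of finitely many trace operators, the closure in $W^{1,p}(M)$ of $\Cc^\infty(\mba)$ and of the smooth functions that vanish near a closed subanalytic subset of the frontier. We then show that, for all but finitely many $p$, the space $\Cc^\infty(\mba)$ is dense if and only if the completion of $M$ for an explicit conformal metric has at most one point above each frontier point. We also determine the optimal exponent for the boundedness of the trace on a subanalytic set. All the critical exponents are algebraic numbers. We finally give a semi-algebraic domain of $\R^4$ for which density fails exactly when $4<p<3+\sqrt3$.
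\end{abstract}
\maketitle

\section{Introduction}
In \cite{trace}, A.~Valette and G.~Valette studied the Sobolev space $W^{1,p}(M)$ of a bounded subanalytic manifold $M\subset\R^n$ for large $p$. When $M$ is normal, that is, connected at each point of its frontier, they proved three facts. The space $\Cc^\infty(\mba)$ is dense, the restriction to a subanalytic subset $A$ of the frontier is bounded into $L^p(A)$, and the functions with zero trace are limits of smooth functions vanishing near $A$. Their lower bound on $p$ comes from \L ojasiewicz's inequality and is not explicit. At the other end of the scale, G.~Valette \cite{lprime} obtained density theorems for $p$ not exceeding the codimension in $M$ of the singular part of the frontier, a range that contains $[1,2]$. Between these two ranges density may fail on a normal domain, as he showed in \cite{neumann} with two cones joined by a thin wall. To our knowledge, no general result was available for the intermediate exponents.

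The present article treats all $p\in(1,\infty)$, with no assumption of normality. We first cut the frontier into finitely many cells, independently of $p$, and attach to each cell finitely many trace operators, whose number depends on $p$. A function is a limit of elements of $\Cc^\infty(\mba)$ if and only if its traces agree on every cell. The approximations can be made to vanish near a closed set $A$ if and only if, in addition, the traces vanish on the cells of $A$ (Theorem \ref{thm_density}).

We then count these traces. We construct a continuous subanalytic function $v$ on $\mba$, independent of $p$, and consider the conformal metric $v^{-1/p}|dx|$. For $p$ outside a finite set of algebraic numbers, the distinct traces at a frontier point correspond to the points above it in the completion of $M$ for this metric (Theorem \ref{thm_count}). This completion therefore does for a given $p$ what the normalization of \cite{trace} does for large $p$. It follows that the exponents for which $\Cc^\infty(\mba)$ is dense form a finite union of intervals with algebraic endpoints (Corollary \ref{cor_intervals}). The same metric gives the optimal exponent for the boundedness of the trace in $L^p(A)$, which is again algebraic (Theorem \ref{thm_threshold}).

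The last section shows that these statements are sharp. There may be arbitrarily many intervals, and, unlike \L ojasiewicz exponents, their endpoints may be irrational. The geometric criteria do not decide what happens at the finitely many critical exponents themselves. Theorem \ref{thm_density} remains valid there, but density may hold or fail, and the criterion by completion can be false (Remark \ref{rem_critical}).

Our geometric tool is a cell decomposition derived from G.~Valette's work on Lipschitz triangulations \cite{vlt,livre}. We observe that its cells are the orbits of an action of $\R^n$ by bi-Lipschitz homeomorphisms, and we average along this action, in the spirit of de Rham's regularization \cite{derham}. The induction on the dimension of the cells, with a mollification along the cell followed by a cut-off, comes from \cite{trace}. Conformal metrics have been used for Sobolev embeddings in \cite{bk}, and the replacement of a path by a bounded number of simple steps is inspired by \cite{ko}. For arbitrary open sets, the closure of the compactly supported functions is described in terms of capacities by the theorem of Havin and Bagby (see \cite{ah}). Here finitely many traces suffice.

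\subsection{Some notations}
We keep the notations of \cite{trace}. Thus $M$ is a bounded subanalytic $\Cc^\infty$ submanifold of $\R^n$ of dimension $m\geq1$, its frontier is $\delta M=\mba\setminus M$, the gradient of $u$ is $\pa u$, the Hausdorff measures are $\hn^k$, and $\bou(x,\eta)$ is an open ball. Supports are taken in $\mba$. For a closed set $A\subset\delta M$, the space $\Cc^\infty_{\mba\setminus A}(\mba)$ consists of the restrictions of smooth functions on $\R^n$ whose support in $\mba$ misses $A$. We write $x_{<i}$ for $(x_1,\dots,x_{i-1})$. The relation $f\lesssim g$ means $f\le Cg$, and $f\sim g$ means $f\lesssim g\lesssim f$. The constants may depend on the exponents and on the fixed geometric data. All the exponents $p,q$ lie in $(1,\infty)$.

\section{Subanalytic sets}
``Definable'' means globally subanalytic; see \cite{bm,livre} for the basic theory. We shall use three results of G.~Valette. The first two come from \cite{vlt} (see also \cite[Chapter 3]{livre}, and \cite[Proposition 2.1.2 and Remark 2.1.3]{vanishing} for the first one). The third is the Sobolev embedding theorem of \cite{lprime}.

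\begin{thm}\label{thm_regular}
If $Z\subset\R^n$ is definable and has empty interior, there is a definable bi-Lipschitz homeomorphism of $\R^n$ that sends $Z$ into the union of the graphs of finitely many definable Lipschitz functions $\R^{n-1}\to\R$.
\end{thm}

\begin{pro}\label{pro_dist}
If $f:\R^n\to[0,\infty)$ is definable, there is a finite definable partition of $\R^n$ such that, on each of its elements, $f$ is either zero or $\sim$ to a finite product of rational powers of distances to definable sets.
\end{pro}

\begin{thm}\label{thm_sobolev}
There is $\mu>0$ such that $W^{1,p}(M)\subset L^{p+\mu}(M)$ for all $p$.
\end{thm}

\subsection{Lipschitz towers}
A \textbf{rational cone} is a convex cone generated by finitely many rational vectors. A function $\lambda:\R^I\to\R$ is \textbf{tropical} if $\R^I$ is covered by finitely many rational cones on each of which $\lambda$ is a linear form with rational coefficients. Tropical functions are Lipschitz and positively homogeneous. Their class is stable under sums, minima, maxima and rational multiples.

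\begin{dfn}
A \textbf{tower} of $\R^n$ is given by definable Lipschitz functions $\xi_{i,0}\le\dots\le\xi_{i,N_i}$ on $\R^{i-1}$, for $1\le i\le n$, subject to the following inductive condition. The only cell of level $0$ is $\R^0$. On each cell $D$ of level $i-1$, each function $w_{i,l}:=\xi_{i,l+1}-\xi_{i,l}$ must be standard, in the sense defined below. The \textbf{cells} of level $i$ are then the graphs of the $\xi_{i,l}$ over such $D$, and the nonempty bands $\{x_{<i}\in D,\ \xi_{i,l}<x_i<\xi_{i,l+1}\}$.

For a cell $E$, let $I(E)$ be the set of the levels at which $E$ is a band, and set for $i\in I(E)$
$$s_i:=\frac{x_i-\xi_{i,l}(x_{<i})}{w_{i,l}(x_{<i})},\qquad t_i:=\log\frac{s_i}{1-s_i}.$$
The coordinates $t$ identify $E$ with $\R^{I(E)}$. A function is \textbf{standard} on $E$ if it is either identically zero or $\sim e^{-\lambda(t)}$ with $\lambda$ tropical.
\end{dfn}

The functions $s_i$ and $1-s_i$ are standard. So are sums, products and minima of standard functions, and rational powers of the positive ones. From now on, ``cell'' means cell of level $n$ unless otherwise stated.

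\begin{pro}\label{pro_tower}
Let $B\subset\R^n$ be a bounded definable set. Consider finitely many definable sets $Y_j\subset\R^n$ and definable functions $f_j:\R^n\to[0,\infty)$. There are a definable bi-Lipschitz homeomorphism $h$ of $\R^n$ and a tower whose cells cover $h(B)$, such that every cell is either included in or disjoint from each $h(Y_j)$, and each $f_j\circ h^{-1}$ is standard on every cell.
\end{pro}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Apply Proposition \ref{pro_dist} to the $f_j$ and add the elements of the partitions to the $Y_j$. We may then assume that $f_j=d(\cdot,W_j)$, where $W_j$ is closed and is one of the sets $Y$. This form is preserved, up to $\sim$, by bi-Lipschitz homeomorphisms. By Theorem \ref{thm_regular}, we may thus assume that the topological boundaries of all the $Y_j$ lie in the graphs $\Gamma_l$ of definable Lipschitz functions $\xi_0,\dots,\xi_N$. Adding two constants and reordering, we arrange that $\xi_0\le\dots\le\xi_N$ and that $B$ lies between $\Gamma_0$ and $\Gamma_N$. Let $\pi$ forget the last coordinate. For $x\notin W_j$, the distance to $W_j$ is attained on some $\Gamma_l$, so that
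\begin{equation}\label{eq_dist}
d(x,W_j)\sim\min_l\Big(|x_n-\xi_l(x_{<n})|+d\big(x_{<n},\pi(W_j\cap\Gamma_l)\big)\Big),
\end{equation}
the minimum being over the $l$ such that $W_j\cap\Gamma_l\neq\emptyset$.

Apply the induction hypothesis to $\pi(B)$, to the sets $\pi(Y_j\cap\Gamma_l)$, and to the functions $\xi_{l+1}-\xi_l$ and $d(\cdot,\pi(W_j\cap\Gamma_l))$. Extend the resulting homeomorphism by the identity in $x_n$, and use the transformed $\xi_l$ as last level. The graphs are compatible with the $Y_j$ by construction. So are the bands, since they are connected and miss the boundaries of the $Y_j$. On a cell, $|x_n-\xi_l|$ is a sum of functions $w_{n,l'}$ and of at most one term $s_nw_{n,l'}$ or $(1-s_n)w_{n,l'}$. It is therefore standard, and by (\ref{eq_dist}) so is $d(\cdot,W_j)$.
\end{proof}

\subsection{Some key facts}\label{sect_key}
We apply Proposition \ref{pro_tower} to a ball $B\supset\mba$, taking for the $Y_j$ the sets $M$, $\delta M$, and whichever subanalytic set $A\subset\delta M$ is under consideration. We pull the tower back by $h$, so that $x_1,\dots,x_n$ now stand for the components of $h(x)$. This affects lengths and measures only by bounded factors. Define Lipschitz functions
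$$\ell_i(x):=\min_l|x_i-\xi_{i,l}(x_{<i})|,\qquad 1\le i\le n.$$
The following facts hold for every cell $E$.
\begin{enumerate}[(F1)]
\item We have $\ell_i=0$ on $E$ if $i\notin I(E)$. If $i\in I(E)$, then $\ell_i\sim e^{-\lambda_i(t)}$, with $\lambda_i$ tropical and $\lambda_i(t)\ge|t_i|$. The length element of $E$ is $\sim\sum\ell_i|dt_i|$, and $\hn^{\dim E}\sim e^{-\nu(t)}dt$ on $E$, where $\nu:=\sum_{i\in I(E)}\lambda_i\ge|t|$.
\item There is $c>0$ such that, for $x,x'\in E$ and $i\in I(E)$, the inequality $|x-x'|\le c\,\ell_i(x)$ implies $|t_i(x)-t_i(x')|\le1$.
\item The identification $\R^{I(E)}\to E$ extends to a continuous surjection $[-\infty,\infty]^{I(E)}\to\overline E$. It maps each open face onto a cell, by a coordinate projection in the variables $t$.
\item There is a continuous action $\Theta$ of $\R^n$ on $\mba$ whose orbits are the cells of $\mba$, given on $E$ by $t_i(\Theta_\tau x)=t_i(x)+\tau_i$, $i\in I(E)$. For $\tau$ in a bounded set, the $\Theta_\tau$ are uniformly bi-Lipschitz and $\ell_i\circ\Theta_\tau\sim\ell_i$.
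\end{enumerate}

\begin{proof}
For $i\in I(E)$, let $w_i$ be the width of the band. Then $\ell_i=w_i\min(s_i,1-s_i)\sim w_ie^{-|t_i|}$ is standard. As $w_i$ is bounded, homogeneity gives $\lambda_i\ge|t_i|$. Since the $\xi_{i,l}$ are Lipschitz, we have for $x,x'\in E$
$$x_i-x_i'=w_i(x_{<i})(s_i-s_i')+O(|x_{<i}-x'_{<i}|),$$
the first term being absent if $i\notin I(E)$. This system is triangular, so $|x-x'|\sim\sum_{i\in I(E)}w_i(x_{<i})|s_i-s_i'|$. As $w_i\,ds_i\sim\ell_i\,dt_i$, (F1) follows. For (F2), note that $e^{t_i}$ is the quotient of two Lipschitz functions that are both at least $\ell_i(x)$ at $x$.

Define a continuous map $\Psi$ from $\prod_i[0,N_i]$ onto the union of all the cells by setting, successively for $i=1,\dots,n$,
$$x_i=\xi_{i,l}(x_{<i})+(a_i-l)\,w_{i,l}(x_{<i})\qquad\text{if } a_i\in[l,l+1].$$
By induction on the level, $\Psi$ maps each open face of the unit grid onto a cell $E'$, with $s_i=a_i-l$ for $i\in I(E')$, the other free coordinates being forgotten. Every cell is the homeomorphic image of some open face, whence (F3).

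Let $\tau\in\R^n$ act on the box by adding $\tau_i$ to $\log\frac{a_i-l}{l+1-a_i}$ when $a_i\in(l,l+1)$, and by fixing the integer values of $a_i$. This action is continuous and descends through the quotient map $\Psi$, which defines $\Theta$. The $\lambda_i$ being Lipschitz, $\ell_i\circ\Theta_\tau\sim\ell_i$ for bounded $\tau$. By (F1), $\Theta_\tau$ then multiplies lengths within a cell by a bounded factor. A segment of $B$ is a finite union of points and open intervals, each contained in a cell. Hence $\Theta_\tau$ is Lipschitz on $\mba$, and so is its inverse $\Theta_{-\tau}$.
\end{proof}

Let $M^\circ$ be the union of the $m$-dimensional cells of $\mba$. It is an open dense subset of $M$ of full measure. We set
$$v:=\sum_{|I|=m}\ \prod_{i\in I}\ell_i.$$
This function is continuous on $\mba$ and positive exactly on $M^\circ$. On an $m$-dimensional cell we have $v\sim e^{-\nu}$, the volume element is $\sim v\,dt$, and
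\begin{equation}\label{eq_grad}
|\pa u|\sim\sum_{i\in I(E)}\frac1{\ell_i}\Big|\frac{\pa u}{\pa t_i}\Big|.
\end{equation}
As $\nu\ge|t|$, we get
\begin{equation}\label{eq_vLq}
v^{-1/p}\in L^q(M)\quad\text{for all }q<p.
\end{equation}
By (F4), composition with $\Theta_\tau$ preserves $W^{1,p}(M)$. By (\ref{eq_grad}), the norm of this space is equivalent to a sum of weighted $L^p$ norms in the variables $t$, and bounded translations change the weights by bounded factors. Consequently, $\tau\mapsto u\circ\Theta_\tau$ is continuous from $\R^n$ to $W^{1,p}(M)$.

\section{The case of an arbitrary exponent}

\subsection{Sectors}
Fix a cell $S\subset\delta M$, of dimension $k$. At level $i$, it is the band above $\xi_{i,l_i}$ if $i\in I(S)$, and the graph of $\xi_{i,l_i}$ otherwise. Set
\begin{gather*}
U_S:=\{x\in\mba:\ \xi_{i,l_i}(x_{<i})<x_i<\xi_{i,l_i+1}(x_{<i})\ \text{ for all } i\in I(S)\},\\
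r(x):=\sum_{i\notin I(S)}|x_i-\xi_{i,l_i}(x_{<i})|.
\end{gather*}
The set $U_S$ is open in $\mba$ and is a union of cells. The function $r$ is Lipschitz and standard on every cell, and $S=U_S\cap\{r=0\}$. The functions $y:=(t_i)_{i\in I(S)}$ are locally Lipschitz on $U_S$. They define a locally Lipschitz retraction $\pi_S:U_S\to S$ that commutes with $\Theta$, and an induction on the level gives $|x-\pi_S(x)|\lesssim r(x)$.

Let $E\subset U_S$ be an $m$-dimensional cell. Put $J:=I(E)\setminus I(S)$ and write $t=(y,z)$ with $z\in\R^J$, identifying $z$ with $(0,z)$. On $E$ we have $r\sim e^{-\rho(t)}$ with $\rho\ge0$ tropical, and
\begin{equation}\label{eq_ljr}
\ell_j\le r\qquad\text{for }j\in J.
\end{equation}
Cover $\R^J$ by finitely many rational cones on which $\nu$ and $\rho$ are linear. These cones, for all such $E$, are the \textbf{sectors} at $S$. For a sector $\sigma$, set
$$p_\sigma:=\inf\{\nu(e)/\rho(e):\ e\in\sigma,\ \rho(e)>0\},\qquad p_S:=\min_\sigma p_\sigma.$$
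If $p_\sigma$ is finite, it is attained at a rational generator $e_\sigma$ of $\sigma$, which we fix. It is then rational, and $p_\sigma\ge m-k$ by (\ref{eq_ljr}). We say that $\sigma$ is \textbf{$p$-thick} if $p>p_\sigma$.

We call \textbf{thickening} of $\sigma$ any set $\Omega=B'+\sigma\subset E$, with $B'\subset\R^{I(E)}$ bounded and open. On such a set, $\nu$ and $\rho$ differ by bounded functions from the linear forms in $z$ that they induce on $\sigma$. A compact subset of $U_S$ is covered, up to $\mba\setminus M^\circ$, by finitely many thickenings.

\subsection{The operators $\tra_\sigma$}
Let $\sigma\subset E$ be $p$-thick. Write $e:=e_\sigma$ and $\kappa:=\rho(e)-\nu(e)/p>0$. For $x\in E$, the \textbf{ray} $\theta\mapsto\Theta_{\theta e}x$, which is $t+\theta e$ in coordinates, tends to $\pi_S(x)$ as $\theta\to\infty$. On each thickening $\Omega$ of $\sigma$,
\begin{equation}\label{eq_decay}
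(rv^{-1/p})(t+\theta e)\lesssim e^{-\kappa\theta}\,(rv^{-1/p})(t),\qquad\theta\ge0.
\end{equation}

\begin{lem}\label{lem_trace}
There is a continuous linear operator $\tra_\sigma:W^{1,p}(M)\to L^p_{loc}(S)$ such that $u(t+\theta e)$ tends to $\tra_\sigma u(y)$ as $\theta\to\infty$, almost everywhere and in $L^p_{loc}(dt)$. On each thickening $\Omega$ of $\sigma$,
\begin{equation}\label{eq_hardy}
\Big\|\frac{u-(\tra_\sigma u)\circ\pi_S}{r}\Big\|_{L^p(\Omega)}\lesssim\|\pa u\|_{L^p(M)}.
\end{equation}
\end{lem}

\begin{proof}
Let $G:=v^{1/p}|\pa u|$, so that $\|G\|_{L^p(dt)}\lesssim\|\pa u\|_{L^p(M)}$. By (\ref{eq_grad}), (\ref{eq_ljr}) and (\ref{eq_decay}), we have for $j\in J$ and almost every $t\in\Omega$
$$\Big|\frac{\pa u}{\pa t_j}(t+\theta e)\Big|\lesssim(rv^{-1/p})(t)\,e^{-\kappa\theta}\,G(t+\theta e).$$
By Minkowski's inequality, $\int_{\theta_0}^\infty e^{-\kappa\theta}G(\cdot+\theta e)\,d\theta$ has norm $\lesssim e^{-\kappa\theta_0}\|\pa u\|_{L^p(M)}$ in $L^p(dt)$. Integrating along the rays gives the convergence and, for $\theta_0=0$, inequality (\ref{eq_hardy}). The same estimate shows that the $z$-derivatives of $u(\cdot+\theta e)$ tend to $0$ in $L^p_{loc}$, so the limit depends only on $y$. Continuity follows from (\ref{eq_hardy}) on a bounded set of values of $t$.
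\end{proof}

Being an almost everywhere limit, $\tra_\sigma u$ does not depend on $p$, vanishes outside the support of $u$, and equals $u_{|S}$ if $u$ is continuous on $\mba$. For $\varphi:\mba\to\R$ and $F:\R\to\R$ Lipschitz, we also have
\begin{equation}\label{eq_rules}
\begin{gathered}
\tra_\sigma(\varphi u)=\varphi\,\tra_\sigma u,\qquad\tra_\sigma(F\circ u)=F\circ\tra_\sigma u,\\
\tra_\sigma(u\circ\Theta_\tau)=(\tra_\sigma u)\circ\Theta_\tau.
\end{gathered}
\end{equation}

For $L\ge1$, let $\psi_L$ be the Lipschitz function on $\mba$ that equals $L+1-\log\log\frac1r$ where this quantity lies in $[0,1]$, equals $0$ for smaller values of $r$, and equals $1$ for larger ones.

\begin{lem}\label{lem_cut}
Let $u\in W^{1,p}(M)$ be bounded, with compact support in $U_S$. If $\tra_\sigma u=0$ for every $p$-thick sector $\sigma$ at $S$, then $\psi_Lu\to u$ in $W^{1,p}(M)$ as $L\to\infty$.
\end{lem}

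\begin{proof}
Let $g:=(r\log\frac1r)^{-1}$ on $\{r<\frac12\}$ and $g:=0$ elsewhere. We have $|\pa\psi_L|\lesssim g$, and $\psi_L=1$ on $\{r\ge\exp(-e^L)\}$. By dominated convergence, it suffices to show that $gu\in L^p(\Omega)$ for every thickening $\Omega$ of a sector $\sigma\subset E$. If $\sigma$ is $p$-thick, this follows from (\ref{eq_hardy}). Otherwise we show that $g\in L^p(\Omega)$.

Assume first that $p\le m-k$. The volume element of $E$ is $\sim\prod w_i\,ds_i$. Given the preceding coordinates, the condition $r<\eta$ confines each $x_j$, $j\in J$, to an interval of length $2\eta$. By Fubini's theorem, $\hn^m(E\cap\{r<\eta\})\lesssim\eta^{m-k}$. Summing over dyadic values of $r$ gives $\int_Eg^p\lesssim\sum_{i\ge1}i^{-p}<\infty$.

Assume now that $p>m-k$. Since $\sigma$ is not $p$-thick, $\nu\ge p\rho$ on $\sigma$, and it is enough to check that
$$\int_\sigma e^{-(\nu-p\rho)}(1+\rho)^{-p}\,dz<\infty.$$
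Where $2p\rho(z)\le|z|$, the integrand is at most $e^{-|z|/2}$, because $\nu\ge|z|$. Elsewhere it is $\lesssim(1+|z|)^{-p}$, which is integrable on $\R^{m-k}$.
\end{proof}

\subsection{The density theorem}
Let $\cfr_p(S)$ be the number of distinct operators on $W^{1,p}(M)$ among the $\tra_\sigma$, for $\sigma$ a $p$-thick sector at $S$. This number is finite, and it is zero if $p\le p_S$.

\begin{thm}\label{thm_density}
Let $A$ be a closed subanalytic subset of $\delta M$, possibly empty, and let the tower be compatible with $A$. For every $p\in(1,\infty)$, we have:
\begin{enumerate}[(i)]
\item If $S\subset\delta M$ is a cell, the restriction $\Cc^\infty(\mba)\to L^p_{loc}(S)$ is continuous for the norm of $W^{1,p}(M)$ if and only if $p>p_S$. The number $p_S$ is rational, and for every $y\in S$
$$\hn^m(\bou(y,\eta)\cap M)=\eta^{\dim S+p_S+o(1)}\quad\text{as }\eta\to0.$$
\item A function $u\in W^{1,p}(M)$ belongs to the closure of $\Cc^\infty_{\mba\setminus A}(\mba)$ if and only if, for every cell $S\subset\delta M$, the traces $\tra_\sigma u$ given by the $p$-thick sectors at $S$ coincide, and vanish if $S\subset A$.
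\item $\Cc^\infty(\mba)$ is dense in $W^{1,p}(M)$ if and only if $\cfr_p(S)\le1$ for every cell $S\subset\delta M$.
\end{enumerate}
\end{thm}

\begin{proof}
A Lipschitz function on $\mba$ that vanishes near $A$ has a Lipschitz extension to $\R^n$ with the same property. The mollifications of this extension converge uniformly, and weakly in $W^{1,p}(M)$. By Mazur's lemma, suitable convex combinations converge both uniformly and in norm. We may thus work with Lipschitz functions instead of smooth ones.

\medskip\noindent\textbf{Proof of $(i)$.}
If $p>p_S$, apply Lemma \ref{lem_trace}. If $p\le p_S$, take a Lipschitz function $\varphi$ with compact support in $U_S$ and not identically zero on $S$. By Lemma \ref{lem_cut}, $(1-\psi_L)\varphi$ tends to $0$ in $W^{1,p}(M)$, although its restriction to $S$ is $\varphi_{|S}$.

Up to multiplying $\eta$ by a constant, $\bou(y,\eta)\cap\mba$ contains and is contained in $\{x\in U_S:|\pi_S(x)-y|<\eta,\ r(x)<\eta\}$. As this set meets $M^\circ$ for all $\eta$, the number $p_S$ is finite, hence rational. On every sector, $\nu\ge(1-\ep)p_S\rho+\ep|z|$ for $0<\ep<1$, so that the volume is $\lesssim\eta^{k+(1-\ep)p_S}$, where $k=\dim S$. Conversely, let $p_\sigma=p_S$ and $\theta\rho(e_\sigma)=\log\frac1\eta+C$ with $C$ large. The points with $|z-\theta e_\sigma|<1$ contribute a volume $\sim\eta^{k+p_S}$.

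\medskip\noindent\textbf{Proof of $(ii)$.}
Let $\mathcal W$ be the closure under consideration and let $\mathcal V$ be the space defined by the conditions on the traces. The space $\mathcal V$ is closed, so $\mathcal W\subset\mathcal V$. By (\ref{eq_rules}), $\mathcal V$ is stable under truncation, multiplication by Lipschitz functions, and composition with $\Theta_\tau$. We prove by decreasing induction on $k$:

\smallskip
$(\mathbf A_k)$ \emph{If $u\in\mathcal V$ and the support of $u$ meets no cell of $\delta M$ of dimension less than $k$, then $u\in\mathcal W$.}
\smallskip

For $k=m$, the support is a compact subset of $M$ and the result is classical. Assume $(\mathbf A_{k+1})$ and let $u$ be as in $(\mathbf A_k)$. Truncating, we may suppose that $u$ is bounded. For a $k$-dimensional cell $S\subset\delta M$, let $O_S$ be obtained from $U_S$ by removing the other cells of $\delta M$ of dimension at most $k$, as well as $A$ if $S\not\subset A$. This is a $\Theta$-invariant open neighborhood of $S$ in $\mba$. By a Lipschitz partition of unity and $(\mathbf A_{k+1})$, we may suppose that $u$ has compact support in one $O_S$.

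Let $\phi_\ep$ be a smooth compactly supported approximate identity on $\R^{I(S)}$, and set
$$u_\ep:=\int_{\R^{I(S)}}(u\circ\Theta_\tau)\,\phi_\ep(\tau)\,d\tau.$$
This function is bounded, belongs to $\mathcal V$, has compact support in $O_S$, and tends to $u$ as $\ep\to0$. Let $g$ be the common value of its traces on $S$, with $g:=0$ if no sector at $S$ is $p$-thick. By (\ref{eq_rules}), $g$ is a smooth compactly supported function of $y$, and $g=0$ if $S\subset A$. Choose a Lipschitz function $\chi$ with compact support in $O_S$ that equals $1$ on the support of $g$. Then $\tilde g:=\chi\cdot(g\circ\pi_S)$ is Lipschitz and vanishes near $A$, so $\tilde g\in\mathcal W$.

The function $u_\ep-\tilde g\in\mathcal V$ satisfies the assumptions of Lemma \ref{lem_cut}. It is therefore the limit of the functions $\psi_L(u_\ep-\tilde g)\in\mathcal V$, whose supports lie in $O_S\setminus S$. These belong to $\mathcal W$ by $(\mathbf A_{k+1})$. Hence $u_\ep\in\mathcal W$, and $u\in\mathcal W$. This proves $(\mathbf A_k)$, and $(\mathbf A_0)$ is the desired statement.

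\medskip\noindent\textbf{Proof of $(iii)$.}
This is $(ii)$ with $A=\emptyset$.
\end{proof}

\begin{rem}
For $A=\delta M$, we obtain that the closure of $\Cc_0^\infty(M)$ is the intersection of the kernels of all the $\tra_\sigma$, for every $p$. In particular, $\Cc_0^\infty(M)$ is dense in $W^{1,p}(M)$ if and only if $p\le p_S$ for every cell $S\subset\delta M$.
\end{rem}

\section{The critical exponents}

\subsection{The metrics $d_p$}
In this section $X$ stands for either $M$ or $\mba$. For $x,x'\in X$, set
$$d^X_p(x,x'):=\inf_\gamma\int_\gamma v^{-1/p}\,ds\in[0,\infty],$$
where $\gamma$ runs over the rectifiable paths of $X$ joining $x$ to $x'$, and $v^{-1/p}=\infty$ outside $M^\circ$. The integral is the \textbf{$p$-length} of $\gamma$. Since $v$ is bounded, $|x-x'|\lesssim d^X_p(x,x')$. By (F4), the $\Theta_\tau$ are uniformly bi-Lipschitz for $d^X_p$ when $\tau$ is bounded.

Let $f$ be $1$-Lipschitz for $d^X_p$, finite on $M^\circ$, and in $L^q(M)$ for some $q<p$. By (\ref{eq_vLq}), $v^{-1/p}$ is integrable on almost every coordinate line of a chart of $M$, and $f$ is absolutely continuous on such lines. Hence
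\begin{equation}\label{eq_test}
f\in W^{1,q}(M)\quad\text{and}\quad|\pa f|\lesssim v^{-1/p}.
\end{equation}

Let $Q:=[0,1]^n$. For a function $u$ on $X$ and $x\in X$, define $u^x:Q\to\R$ by $u^x(\tau):=u(\Theta_\tau x)$.

\begin{lem}\label{lem_avg}
For $u$ locally Lipschitz on $X$ and $x,x'\in X$ at finite distance,
$$\|u^x-u^{x'}\|_{L^p(Q)}\lesssim d^X_p(x,x')\,\sup_{a\in M^\circ}\|\pa u\|_{L^p(\Theta_Qa)}\le d^X_p(x,x')\,\|\pa u\|_{L^p(M)}.$$
\end{lem}

\begin{proof}
Let $g$ be the pointwise Lipschitz constant of $u$, which equals $|\pa u|$ almost everywhere on $M$. A path $\gamma$ of finite $p$-length, parametrized by arc length, lies in $M^\circ$ at almost all times. If it joins $x$ to $x'$, then (F4) gives $|u^x(\tau)-u^{x'}(\tau)|\lesssim\int g(\Theta_\tau\gamma(s))\,ds$ for $\tau\in Q$. For $a\in M^\circ$, (F1) gives $\int_Qg(\Theta_\tau a)^p\,d\tau\lesssim v(a)^{-1}\int_{\Theta_Qa}g^p$. We conclude by Minkowski's inequality.
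\end{proof}

\subsection{Chains}
We now compare $d_p^X$ with a semi-algebraic relation. Cover each $m$-dimensional cell $E$ by finitely many rational cones, called \textbf{chambers}, on which all the $\lambda_i$ are linear. Given $p$ and $b\in\R$, an index $i\in I(E)$ is \textbf{short} at $t$ if
$$\nu(t)/p-\lambda_i(t)\le b.$$
Two points $x,x'$ of the same chamber form an \textbf{elementary link} if each $i\in I(E)$ either is short at both points or satisfies $|t_i(x)-t_i(x')|\le1$. A \textbf{link} is a limit in $\mba\times\mba$ of elementary links. Let $N_0$ be $2^m$ times the number of chambers, and let $N:=2^{N_0+1}$. We write $x\approx^X_{p,b}x'$ if $x$ and $x'$ are joined by a chain of at most $N$ links with endpoints in $X$, the empty chain being allowed. This relation persists when $b$ increases.

\begin{lem}\label{lem_chain}
\begin{enumerate}[(i)]
\item For $x$ and $x'$ in two given cells, the relation $x\approx^X_{p,b}x'$ is a semi-algebraic condition over $\Q$ on $(p,b,t(x),t(x'))$.
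\item There is $C_0$ such that $d^X_p(x,x')<\delta$ implies $x\approx^X_{p,b}x'$ for $b=C_0+\log\delta$.
\item Let $p<q$. If $x\approx^X_{p,b}x'$, there is $\tau\in[-N,N]^n$ such that, for every locally Lipschitz function $u$ on $X$,
\begin{equation}\label{eq_chain}
\|u^x-u^{\Theta_\tau x'}\|_{L^q(Q)}\lesssim e^b\,\|\pa u\|_{L^q(M)},
\end{equation}
with a constant independent of $u$, $b$, $x$ and $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Elementary links are defined by polynomial inequalities with rational coefficients. By (F3) and compactness, links are obtained from them by taking closures in the square of a cube $[-\infty,\infty]^m$ and applying coordinate projections on the faces. These operations, and the formation of chains of at most $N$ links, are expressed by first-order formulas over $\Q$. The claim follows from the Tarski--Seidenberg theorem \cite{bcr}.

$(ii)$ Cut each chamber into \emph{pieces} according to the set of short indices. There are at most $N_0$ pieces, and they cover $M^\circ$. Let $\gamma$ join $x$ to $x'$ in $X$, with $p$-length less than $\delta$, and be parametrized by arc length. We show by induction on $j$ that, if $\gamma((\alpha,\beta))$ meets at most $j$ pieces, then $\gamma(\alpha)$ and $\gamma(\beta)$ are joined by at most $2^{j+1}-2$ links with endpoints on $\gamma$.

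There is nothing to prove if $\alpha=\beta$. This is the case when $j=0$, since $v\circ\gamma>0$ almost everywhere. Otherwise, choose $a\in\gamma((\alpha,\beta))$ such that $v\circ\gamma\le2v(a)$ on $[\alpha,\beta]$, and a piece $P$ containing $a$. Then $\beta-\alpha\le\delta(2v(a))^{1/p}$. If $i$ is not short at $a$, then
$$\ell_i(a)\gtrsim e^bv(a)^{1/p}=e^{C_0}\delta\,v(a)^{1/p},$$
so that $\beta-\alpha\le c\,\ell_i(a)$ provided $C_0$ is large enough. By (F2), $a$ forms an elementary link with every point of $P\cap\gamma((\alpha,\beta))$.

Let $\alpha'$ and $\beta'$ be the infimum and the supremum of the times of $(\alpha,\beta)$ at which $\gamma$ lies in $P$. Then $(\gamma(\alpha'),a)$ and $(a,\gamma(\beta'))$ are links. The arcs $\gamma((\alpha,\alpha'))$ and $\gamma((\beta',\beta))$ meet at most $j-1$ pieces each, which completes the induction.

$(iii)$ Let first $(x,x')$ be an elementary link, and let $I_0$ be the set of the indices that are short at both points. By linearity, they are short on the whole segment $[t(x),t(x')]$. Choose $\tau\in[-1,1]^n$ such that $x$ and $\Theta_\tau x'$ differ only in the coordinates $t_i$, $i\in I_0$. The segment joining these two points stays at bounded distance from the previous one, so $\ell_i\lesssim e^bv^{1/p}$ on it for $i\in I_0$. Its $q$-length is therefore
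$$\lesssim e^b\int v^{\frac1p-\frac1q}\,|dt|\lesssim e^b\int e^{-(\frac1p-\frac1q)|t|}\,|dt|\lesssim e^b,$$
because the last integral is bounded uniformly over all straight lines. Lemma \ref{lem_avg} now gives (\ref{eq_chain}).

The map $x\mapsto u^x$ is continuous on $X$. Extracting a convergent sequence of shifts $\tau$, we get (\ref{eq_chain}) for every link with endpoints in $X$. For a chain, apply this to each link and to the function $u\circ\Theta_{\tau'}$, where $\tau'$ is the sum of the shifts of the preceding links, and add up.
\end{proof}

\subsection{The number of traces}
Let $\widehat M_p$ be the completion of $(M^\circ,d^M_p)$. The inclusion of $M^\circ$ extends to a continuous map $\widehat M_p\to\mba$.

\begin{thm}\label{thm_count}
There is a finite set $\mathcal P$ of real algebraic numbers such that, for every cell $S\subset\delta M$ and every $y\in S$, we have:
\begin{enumerate}[(i)]
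\item For all $p$, the number of points of $\widehat M_p$ above $y$ is finite and at least $\cfr_p(S)$.
\item For $p\notin\mathcal P$, this number equals $\cfr_p(S)$.
\item The function $p\mapsto\cfr_p(S)$ is locally constant outside $\mathcal P$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{The points above $y$.} Let $\sigma\subset E$ be a $p$-thick sector at $S$ and $e:=e_\sigma$. By (F1), (\ref{eq_ljr}) and (\ref{eq_decay}), the ray issued from a point $x$ of a given thickening of $\sigma$ has $p$-length $\lesssim(rv^{-1/p})(x)$. It thus converges in $\widehat M_p$. If $t=(y,z)$ and $t'=(y',z')$ lie in a bounded set, the segment from $t+\theta e$ to $t'+\theta e$ has $p$-length
$$\lesssim e^{-\kappa\theta}+|y-y'|\,e^{\theta\nu(e)/p},$$
and the parts of the two rays beyond $\theta$ have $p$-length $\lesssim e^{-\kappa\theta}$. Hence the limit of the ray depends only on $y$, and does so continuously. We denote it by $\omega^p_\sigma(y)$.

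Conversely, a point $\omega\in\widehat M_p$ above $y$ is the limit of a path $\gamma$ of $M$, of finite $p$-length, that tends to $y$. Since $r$ is Lipschitz and vanishes at $y$, we have $\int_\gamma ds/r=\infty$. There are therefore points $a_j$ of $\gamma$, tending to $\omega$, at which $rv^{-1/p}$ tends to $0$. We may assume that they lie in one thickening of a sector $\sigma$. This sector is $p$-thick, for otherwise $v\lesssim r^p$ on the thickening. The distance from $a_j$ to $\omega^p_\sigma(\pi_S(a_j))$ is $\lesssim(rv^{-1/p})(a_j)$, so that $\omega=\omega^p_\sigma(y)$.

The points above $y$ are thus the $\omega^p_\sigma(y)$ with $\sigma$ $p$-thick. As $\Theta_\tau$ is bi-Lipschitz for $d^M_p$ and maps rays to rays, an equality $\omega^p_\sigma(y)=\omega^p_{\sigma'}(y)$ holds either for all $y\in S$ or for none. We now fix two sectors $\sigma$ and $\sigma'$ at $S$, and consider only exponents larger than $p_0:=\max(p_\sigma,p_{\sigma'})$.

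\smallskip\noindent\textbf{Step 2.} \emph{If $\omega^p_\sigma=\omega^p_{\sigma'}$, then $\tra_\sigma=\tra_{\sigma'}$ on $W^{1,p}(M)$.} Let $x_\theta$ and $x'_\theta$ be two rays of $\sigma$ and $\sigma'$ tending to $y$, and let $u\in\Cc^\infty(M)\cap W^{1,p}(M)$. By Lemma \ref{lem_trace}, $u^{x_\theta}\to(\tra_\sigma u)^y$ and $u^{x'_\theta}\to(\tra_{\sigma'}u)^y$ in $L^p(Q)$. By Lemma \ref{lem_avg} these limits are equal. Since $y$ is arbitrary and such functions $u$ are dense, the claim follows. This proves $(i)$.

\smallskip\noindent\textbf{Step 3.} \emph{If $q<p$ and $\tra_\sigma=\tra_{\sigma'}$ on $W^{1,q}(M)$, then $\omega^p_\sigma=\omega^p_{\sigma'}$.} Fix $y_0\in S$ and let $f:=\min(1,d^M_p(\cdot,\omega^p_\sigma(y_0)))$. By (\ref{eq_test}), $f\in W^{1,q}(M)$. Its traces are the continuous functions $f\circ\omega^p_\sigma$ and $f\circ\omega^p_{\sigma'}$, which therefore agree everywhere. At $y_0$, this gives $f(\omega^p_{\sigma'}(y_0))=0$, as required.

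Let $p_{\sigma\sigma'}\in[p_0,\infty]$ be the infimum of the $p>p_0$ such that $\tra_\sigma=\tra_{\sigma'}$ on $W^{1,p}(M)$. The spaces $W^{1,p}(M)$ decrease as $p$ increases. So, by Steps 2 and 3, for $p\neq p_{\sigma\sigma'}$ each of the equalities $\tra_\sigma=\tra_{\sigma'}$ and $\omega^p_\sigma=\omega^p_{\sigma'}$ holds if and only if $p>p_{\sigma\sigma'}$. Let $\mathcal P$ be the set of the finite values of the $p_\sigma$ and $p_{\sigma\sigma'}$, for all the cells of $\delta M$. Then $(ii)$ and $(iii)$ hold.

\smallskip\noindent\textbf{Step 4.} \emph{If finite, $p_{\sigma\sigma'}$ is algebraic.} Let $x_\theta$ and $x'_\theta$ be the rays of $\sigma$ and $\sigma'$ issued from $t=0$. They tend to the same point $y\in S$. Let $Z$ be the set of the $p>p_0$ such that, for every $b$, we have $x_\theta\approx^M_{p,b}x'_\theta$ for all large $\theta$. By Lemma \ref{lem_chain} $(i)$, $Z$ is semi-algebraic over $\Q$, so its infimum is algebraic if it is finite. We show that this infimum is $p_{\sigma\sigma'}$.

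If $p>p_{\sigma\sigma'}$, then $d^M_p(x_\theta,x'_\theta)\to0$, and $p\in Z$ by Lemma \ref{lem_chain} $(ii)$. Conversely, let $p\in Z$ and $q>p$. Apply (\ref{eq_chain}) with $b\to-\infty$ and $\theta\to\infty$, and extract a convergent sequence of shifts. We obtain $\tau$ such that
$$(\tra_\sigma u)^y=(\tra_{\sigma'}u)^{\Theta_\tau y}$$
for all locally Lipschitz $u\in W^{1,q}(M)$. Taking for $u$ the coordinate functions of $\R^n$ shows that $\Theta_\tau y=y$. Hence the two traces of $u$ agree on $\Theta_Qy$. Replacing $u$ by its translates under $\Theta$, we see that they agree on all of $S$. By density, $\tra_\sigma=\tra_{\sigma'}$ on $W^{1,q}(M)$. As $q>p$ is arbitrary, $p\ge p_{\sigma\sigma'}$.
\end{proof}

Together with Theorem \ref{thm_density} $(iii)$, this yields:

\begin{cor}\label{cor_intervals}
If $\widehat M_p$ has at most one point above each point of $\delta M$, then $\Cc^\infty(\mba)$ is dense in $W^{1,p}(M)$. The converse holds for $p\notin\mathcal P$. The set of the $p\in(1,\infty)$ for which $\Cc^\infty(\mba)$ is dense is a finite union of points and intervals whose finite endpoints are algebraic numbers.
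\end{cor}

\subsection{The trace on a subanalytic set}
Let $A\subset\delta M$ be a nonempty subanalytic set of dimension $k$, not necessarily closed, and let the tower be compatible with $A$. Let $K$ be the finite set made of the points $t=0$ of the $m$-dimensional cells of $\mba$, and set
$$f_p:=d^{\mba}_p(\cdot,K),\qquad\mathbf p(A):=\inf\{p>1:\ f_p\in L^p(A,\hn^k)\}.$$

\begin{thm}\label{thm_threshold}
The number $\mathbf p(A)$ is finite and algebraic. The operator $\Cc^\infty(\mba)\ni\varphi\mapsto\varphi_{|A}\in L^p(A,\hn^k)$ is bounded for the norm of $W^{1,p}(M)$ if $p>\mathbf p(A)$, and unbounded if $p<\mathbf p(A)$.
\end{thm}

\begin{proof}
Denote this operator by $R_p$. Up to a negligible set, $A$ is a union of $k$-dimensional cells $S$. By (F4), we have on each of them
\begin{equation}\label{eq_avgS}
\int_S|\varphi|^p\,d\hn^k\sim\int_S\|\varphi^x\|^p_{L^p(Q)}\,d\hn^k(x).
\end{equation}
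For $x_0\in K$ and bounded $\tau$, we have $\|\varphi^{\Theta_\tau x_0}\|_{L^p(Q)}\lesssim\|\varphi\|_{L^p(M)}$. Lemma \ref{lem_avg} thus gives $\|\varphi^x\|_{L^p(Q)}\lesssim(1+f_p(x))\|\varphi\|_{W^{1,p}(M)}$. Hence
\begin{equation}\label{eq_suff}
f_p\in L^p(A,\hn^k)\ \Longrightarrow\ R_p\text{ is bounded.}
\end{equation}

By (F3), every point of $\mba$ is the image of some $t\in[-\infty,\infty]^m$. It is joined to $K$ by the path $\theta\mapsto(\operatorname{sign}(t_i)\min(|t_i|,\theta))_i$. Along this path, $v\gtrsim e^{-C\theta}$ for a fixed $C$, and $\ell_i\lesssim e^{-\theta}$ for the coordinates that are moving. So $f_p$ is bounded for $p>C$, and $\mathbf p(A)$ is finite.

We now prove that
\begin{equation}\label{eq_nec}
R_q\text{ is bounded and }q<p\ \Longrightarrow\ f_p\in L^s(A,\hn^k)\text{ for some }s>p.
\end{equation}
On an $m$-dimensional cell, the segment $[0,t]$ shows that $f_p\lesssim|t|\,e^{\nu(t)/p}$. Hence $f_p\in L^{p_1}(M)$ for all $p_1<p$, and $f_p\in W^{1,p_1}(M)$ by (\ref{eq_test}). By Theorem \ref{thm_sobolev}, $f_p\in L^{p_2}(M)$ for some $p_2>p$. The inequalities
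$$\beta q<p_2,\qquad\frac{\beta-1}{p_2}+\frac1p<\frac1q$$
hold for $\beta=p/q$, and therefore for some $\beta>p/q$, which we fix. By (\ref{eq_vLq}), (\ref{eq_test}) and H\"older's inequality, the functions $g_L:=\min(f_p,L)^\beta$ are bounded in $W^{1,q}(M)$ uniformly in $L$.

A $q$-thick sector is $p$-thick, so its rays have finite $p$-length. All the traces of $g_L$ on a cell are thus equal to the restriction of $g_L$ to this cell. By Theorem \ref{thm_density} $(ii)$, applied with the empty set, $g_L$ is a limit in $W^{1,q}(M)$ of functions $\varphi_j\in\Cc^\infty(\mba)$. Since $R_q$ is bounded, Theorem \ref{thm_density} $(i)$ shows that each $k$-dimensional cell of $A$ has a $q$-thick sector. So $\varphi_j\to g_L$ in $L^q_{loc}$ on these cells, and $\|g_L\|_{L^q(A)}\lesssim\|g_L\|_{W^{1,q}(M)}\lesssim1$. Letting $L\to\infty$ gives (\ref{eq_nec}) with $s=\beta q$.

Since $\hn^k(A)<\infty$, the implications (\ref{eq_suff}) and (\ref{eq_nec}) show that $R_p$ is bounded for $p>\mathbf p(A)$ and unbounded for $p<\mathbf p(A)$.

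It remains to prove that $\mathbf p(A)$ is algebraic. Let $Z$ be the set of the $p>1$ for which there are $\ep>0$ and $C$ with the following property: every point $x$ of every $k$-dimensional cell of $A$ satisfies $x\approx^{\mba}_{p,b}x_0$ for some $x_0\in K$, where
$$b=C+\big(\tfrac1p-\ep\big)\,\nu(t(x)).$$
This set is semi-algebraic over $\Q$, and it suffices to show that $\inf Z=\mathbf p(A)$.

Let $p>\mathbf p(A)$ and let $s$ be given by (\ref{eq_nec}). By (F4), $f_p(x)\lesssim1+f_p(\Theta_\tau x)$ for $\tau\in Q$. Integrating over $\Theta_Qx$, whose measure is $\sim e^{-\nu(t(x))}$, we get $f_p(x)\lesssim e^{\nu(t(x))/s}$. By Lemma \ref{lem_chain} $(ii)$, $p\in Z$.

Conversely, let $p\in Z$ and take $q>p$ so close to $p$ that $q(\frac1p-\ep)<1$. By (\ref{eq_chain}), $\|\varphi^x\|_{L^q(Q)}\lesssim(1+e^b)\|\varphi\|_{W^{1,q}(M)}$. Since $\int(1+e^{qb})e^{-\nu}dt<\infty$, (\ref{eq_avgS}) shows that $R_q$ is bounded. Hence $q\ge\mathbf p(A)$ for all such $q$, and $p\ge\mathbf p(A)$.
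\end{proof}

\section{Examples}
The examples below elaborate on the two cones joined by a wall of \cite{neumann}. Let $a\ge4$ be rational and
$$D:=\{(x,y,z):\ 0<x<\tfrac12,\ x^2<y<x,\ |z|<3x\}.$$
Let $w:D\to(0,\infty)$ be semi-algebraic and Lipschitz, even in $z$, nondecreasing in $|z|$, and bounded away from $0$ on $\{x\ge\eta\}$ for each $\eta>0$. Assume that $w\sim x^{a-3}$ for $|z|>2x$. Set
\begin{gather*}
M_w:=\{(x,y,z,\zeta)\in D\times\R:\ 0<\zeta<w(x,y,z)\},\qquad H_\pm:=M_w\cap\{\pm z>2x\},\\
\gamma_p(x,y):=\Big(\int_{-3x}^{3x}w^{-\frac1{p-1}}\,dz\Big)^{1-p}.
\end{gather*}
The open set $M_w\subset\R^4$ is normal, and its closure is a Lipschitz manifold with boundary away from the origin.

\begin{lem}\label{lem_exa}
The space $\Cc^\infty(\overline{M_w})$ is dense in $W^{1,p}(M_w)$ if $p\le a$, and also if $p>a$ and $\iint\gamma_p\,dx\,dy=\infty$. It is not dense if $p>a$ and $W^{1,p}(M_w)$ contains a function equal to $\pm1$ on $H_\pm$.
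\end{lem}

\begin{proof}
Functions that vanish near the origin can be approximated by the classical theory. We have $\hn^4(M_w\cap\{x<\eta\})\lesssim\eta^a$. If $p\le a$, this gives $(x\log\frac1x)^{-1}\in L^p(M_w)$, and bounded functions can be cut off at the origin as in Lemma \ref{lem_cut}.

Let $p>a$ and $u\in W^{1,p}(M_w)$. Parametrize $H_\pm$ by
$$(x,\alpha,\beta,s)\mapsto(x,\ x^2+\alpha(x-x^2),\ \pm\beta x,\ sw),\qquad\alpha,s\in(0,1),\ \beta\in(2,3).$$
The Jacobian is $\sim x^{a-1}$, the $x$-derivative is bounded, and the other derivatives are $\lesssim x$. By the one-dimensional Hardy inequality, $u$ has a limit $u_\pm$ in $L^p(d\alpha\,d\beta\,ds)$ as $x\to0$, depending continuously on $u$, and $(u-u_\pm)/x\in L^p(H_\pm)$. This limit is a constant, because $\int_0x^{a-1-p}dx=\infty$ forces the gradient in $(\alpha,\beta,s)$ to tend to $0$ along a sequence of values of $x$. Smooth functions satisfy $u_+=u_-$, which proves the last assertion.

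As $w$ is nondecreasing in $|z|$, moving $z$ away from $0$ keeps a point in $M_w$ until $|z|=3x$. The Poincar\'e inequality on these segments gives $(u-u_\pm)/x\in L^p(M_w\cap\{\pm z>0\})$. If $u_+=u_-$, then $u-u_+$ can be cut off at the origin, and $u$ can be approximated.

It remains to see that $u_+\neq u_-$ implies $\iint\gamma_p<\infty$. Fix $(x,y)$ and let $U(z,s):=u(x,y,z,sw)$, so that $|\pa U/\pa z|\lesssim|\pa u|$. By H\"older's inequality,
$$\gamma_p\,|U(z,s)-U(-z,s)|^p\le\int_{-3x}^{3x}\Big|\frac{\pa U}{\pa z}\Big|^pw\,dz.$$
Average over $z\in(2x,3x)$ and $s\in(0,1)$, use $\gamma_p\lesssim x^{a-2-p}$, and integrate in $(x,y)$. We obtain
$$|u_+-u_-|^p\iint\gamma_p\lesssim\int_{M_w}|\pa u|^p+\sum_\pm\int_{H_\pm}\frac{|u-u_\pm|^p}{x^p}<\infty.\qedhere$$
\end{proof}

\begin{pro}\label{pro_exa}
Let $F$ be the set of the $p\in(1,\infty)$ for which $\Cc^\infty(\overline{M_w})$ is not dense in $W^{1,p}(M_w)$. Let $b>a$ be rational.
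\begin{enumerate}[(i)]
\item If $w=x^{b-3}+x^{a-4}(|z|-x)_+$, then $F=(a,b)$.
\item If $a=4$ and $w=x^{-2}(|z|+x^2)^{b-1}+(|z|-x)_+$, then $F=(4,b]$.
\item If $a=4$ and $w=\min\big(x^3+(|z|-y)_+,\ x^5+(|z|-x^2)_+\big)$, then $F=(4,3+\sqrt3)$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $T(s):=\max(-1,\min(1,s))$. We apply Lemma \ref{lem_exa}.

$(i)$ We have $\gamma_p\gtrsim x^{b-2-p}$, so $\iint\gamma_p=\infty$ for $p\ge b$. For $p<b$, the function $u:=T(z/x)$ satisfies $\int|\pa u|^p\lesssim\int x^{b-1-p}dx<\infty$.

$(ii)$ For $p>b$, we again have $\gamma_p\gtrsim x^{b-2-p}$. For $p\le b$, take
$$u:=T\Big(\operatorname{sign}(z)\,\frac{\log(1+|z|/x^2)}{\log(1+1/x)}\Big).$$
Its gradient vanishes for $|z|>x$ and is $\lesssim\big((|z|+x^2)\log\frac1x\big)^{-1}$ elsewhere. Hence $\int|\pa u|^b\lesssim\int x^{-1}(\log\frac1x)^{1-b}dx<\infty$.

$(iii)$ Let $4<p\le5$, and set
$$\gamma':=x^3y^{1-p},\qquad\gamma'':=x^{7-2p},\qquad y_0:=x^{\frac{2p-4}{p-1}}.$$
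Then $x^2<y_0<x$, and $\gamma'\ge\gamma''$ exactly when $y\le y_0$. Bounding $w^{-1/(p-1)}$ by the sum of the contributions of the two terms of the minimum, we find
$$\gamma_p\gtrsim\min(\gamma',\gamma'',x^{2-p})=\min(\gamma',\gamma'').$$
Hence $\int\gamma_p\,dy\gtrsim y_0\gamma''$ for small $x$. Moreover,
$$y_0\gamma''=x^{-1-\frac{2(p^2-6p+6)}{p-1}}$$
is integrable at $0$ if and only if $p<3+\sqrt3$. So $\iint\gamma_p=\infty$ for $p=3+\sqrt3$. This persists for larger $p$, since $\gamma_p$ is nondecreasing in $p$ when $6x\le1$, by Jensen's inequality.

For $4<p<3+\sqrt3$, set $\chi:=\min(1,(y/y_0-1)_+)$ and
$$u:=\chi\,T(z/y)+(1-\chi)\,T(z/x^2).$$
The terms of $\pa u$ that involve $\pa\chi$ or the gradient of $T(z/y)$ are $\lesssim1/y$. They are supported in $\{y\ge y_0,\ |z|\le y\}$, where $w\le x^3$. The remaining term is $\lesssim x^{-2}$ and is supported in $\{y\le2y_0,\ |z|\le x^2\}$, where $w\le x^5$. Therefore
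$$\int|\pa u|^p\lesssim\int\Big(\int_{y_0}^\infty\gamma'\,dy+y_0\gamma''\Big)dx\lesssim\int y_0\gamma''\,dx<\infty.\qedhere$$
\end{proof}

Taking translates of the domains of $(i)$ with disjoint closures, we see that every finite union of bounded open intervals of $[4,\infty)$ with rational endpoints is the set of failure of density for some normal semi-algebraic open subset of $\R^4$. By $(iii)$, ``algebraic'' cannot be replaced with ``rational'' in Corollary \ref{cor_intervals}.

\begin{rem}\label{rem_critical}
By $(i)$ and $(ii)$, density may hold or fail at a critical exponent. The exceptional set $\mathcal P$ cannot be dropped from Corollary \ref{cor_intervals} either. Consider the domain of $(i)$ with $p=b$, for which density holds, and a tower compatible with $H_+$, $H_-$ and $\{0\}$.

By (F4), the values of $x$ on an orbit box $\Theta_Qa'$, $a'\in M_w^\circ$, are comparable with each other. The function $u=T(z/x)$ therefore has $\|\pa u\|_{L^b(\Theta_Qa')}\lesssim1$ uniformly in $a'$. By Lemma \ref{lem_avg}, the $d_b$-distance between $H_+\cap M_w^\circ$ and $H_-\cap M_w^\circ$ is positive. Each $H_\pm$ has volume $\sim\eta^a$ in $\bou(0,\eta)$, with $a<b$, so it contains a $b$-thick sector by the volume estimate in the proof of Theorem \ref{thm_density} $(i)$. The completion thus has at least two points above the origin.
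\end{rem}

\end{document}
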